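\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\omom}{\omega^\omega}
\newcommand{\tq}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\acc}{\mathrm{acc}}

\title{Tukey Order and Stratifiable Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_k(X)$ be the space of continuous real-valued functions on a Tychonoff space $X$, with the compact-open topology, and let $\K(X)$ be the directed set of compact subsets of $X$. The problem of when $C_k(X)$ is stratifiable is solved for all $X$ such that $C_k(X)$ is ccc, and for all submetrizable $X$. For submetrizable $X$ it is shown that $C_k(X)$ is stratifiable if and only if $\K(X)$ is Tukey below $\omom$, if and only if $X$ is a compact-covering image of a Polish space. It is deduced that every separable stratifiable $C_k(X)$ embeds in $C_k(\omom)$. Examples show that for general $X$ the Tukey condition is neither necessary nor sufficient.
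\end{abstract}

\maketitle

\section{Introduction}

A space $Y$ is \emph{stratifiable} if to each open set $U$ there can be assigned open sets $U_n$, for $n$ in $\omega$, such that $U=\bigcup_n U_n=\bigcup_n \cl{U_n}$, and $U_n\subseteq V_n$ whenever $U\subseteq V$. Introduced by Ceder \cite{Ceder} and named by Borges \cite{Borges}, these spaces share many of the properties of metrizable spaces. They are paracompact, they satisfy Dugundji's extension theorem, and they are closed under subspaces and countable products.

The function space $C_k(X)$ is metrizable only when $X$ is hemicompact, that is, when countably many compact subsets of $X$ are cofinal among all compact subsets. Gartside and Reznichenko \cite{GR} took up the problem of determining the spaces $X$ for which $C_k(X)$ is stratifiable. They proved that every Polish space has this property, and conjectured that no other separable metrizable space does. Nyikos \cite{Nyikos}, answering a question of Gruenhage, showed that $C_k(\Q)$ is not stratifiable, and Reznichenko \cite{Rez} then proved the conjecture.

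As far as we know, no characterization has been available beyond metrizable $X$, even for countable spaces with a single non-isolated point. Here completeness of $X$ is no longer the issue. The sequential fan is not \v{C}ech-complete, but it is hemicompact, and so its function space is metrizable. We show that the deciding invariant is the Tukey type of $\K(X)$, the set of compact subsets of $X$ ordered by inclusion. Our main result (Theorem~\ref{main}) says that the following are equivalent for every Tychonoff space $X$:
\begin{itemize}
\item $C_k(X)$ is monotonically normal and ccc;
\item $C_k(X)$ is stratifiable and separable;
\item $X$ is submetrizable and $\omom\tq\K(X)$;
\item $X$ is a compact-covering image of a Polish space.
\end{itemize}
Moreover, if $X$ is submetrizable and $C_k(X)$ is monotonically normal then $C_k(X)$ is automatically ccc. So the problem is settled for all submetrizable spaces. These include the countable spaces, the spaces with a countable network, the paracompact spaces with a $G_\delta$ diagonal, and the separable Banach spaces in their weak topology. For separable metrizable $X$ we recover Reznichenko's theorem, which is not used in the proof.

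The argument has two steps. In Section~\ref{Bounds} we show that monotone normality of $C_k(X)$ gives a map from $\K(X)$ to itself, which we call a guard, and that a guard improves any Tukey bound $\K(M)\tq\K(X)$, where $M$ is separable metrizable, to the bound $\omom\tq\K(X)$ (Theorem~\ref{upper} and Corollary~\ref{collapse}). This step applies to many spaces that are not submetrizable. In Section~\ref{Strat} we prove the characterization and draw consequences from it.

We do not characterize the stratifiable spaces $C_k(X)$ that fail to be ccc. Two examples (Section~\ref{beyond}) show that the answer there must take a different form. There is a Lindel\"of \v{C}ech-complete $X$ with $\K(X)\te\omom$ such that $C_k(X)$ is not stratifiable, and there is a $\sigma$-compact Fr\'echet $X$ with $\omom\not\tq\K(X)$ such that $C_k(X)$ is stratifiable. All results are in ZFC.

\section{Tukey and Function Space Preliminaries}

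All spaces are non-empty and Tychonoff. Write $C(X)$ for the set of continuous real-valued functions on $X$. Basic open neighborhoods of $f$ in $C_k(X)$ have the form
\[
B(f,K,\epsilon)=\{h\in C(X): |h(x)-f(x)|<\epsilon \text{ for all } x\in K\},
\]
where $K$ is in $\K(X)$ and $\epsilon>0$.

A subset of $X$ is \emph{functionally bounded} if every member of $C(X)$ is bounded on it. Call $X$ a \emph{$\mu$-space} if every functionally bounded subset has compact closure. Realcompact spaces, and so Lindel\"of spaces, are $\mu$-spaces. A space is \emph{submetrizable} if it has a continuous injection into a metrizable space. If that metrizable space is separable then $X$ is realcompact \cite[8.18]{GJ}. A continuous map $q:P\to X$ is \emph{compact-covering} if each compact subset of $X$ lies in the image of a compact subset of $P$.

For directed sets $P$ and $Q$ write $P\tq Q$ if some map from $P$ to $Q$ takes cofinal sets to cofinal sets, and write $P\te Q$ if also $Q\tq P$. When $Q=\K(X)$, the relation $P\tq Q$ holds exactly when there is an order preserving map from $P$ to $Q$ with cofinal image (see \cite{KM,GM}). We always use it in this form. The set $\omom$ carries the co-ordinatewise order. If $X$ is a compact-covering image of $P$, or a closed subspace of $P$, then $\K(P)\tq\K(X)$.

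A space $Y$ is \emph{monotonically normal} if to each point $y$ and open set $U$ containing $y$ there can be assigned an open set $H(y,U)$, where $y\in H(y,U)\subseteq U$, such that
\[
H(y,U)\cap H(z,V)\ne\emptyset \quad\text{implies}\quad y\in V \text{ or } z\in U.
\]
This property is hereditary. We rely on the following known results.

\begin{itemize}
\item[(F1)] Stratifiable spaces are monotonically normal and paracompact, their points are $G_\delta$, and they have a $\sigma$-discrete network. Subspaces and countable products of stratifiable spaces are stratifiable. (See \cite[Section~5]{Gru}.)
\item[(F2)] If $Y\times(\omega+1)$ is monotonically normal then $Y$ is stratifiable (Heath, Lutzer and Zenor \cite{HLZ}).
\item[(F3)] If $P$ is Polish then $C_k(P)$ is stratifiable (Gartside and Reznichenko \cite{GR}) and has a countable network (Michael \cite{Michael}).
\item[(F4)] A separable metrizable space $M$ is Polish if and only if $\omom\tq\K(M)$ (Christensen \cite{Chris}).
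\end{itemize}

The first lemma is well known.

\begin{lemma}\label{mn}
Suppose $C_k(X)$ is monotonically normal. Then (1) $C_k(X)$ is stratifiable, (2) $X$ has a dense $\sigma$-compact subspace, and (3) if $C_k(X)$ is ccc then it has a countable network.
\end{lemma}
\begin{proof}
Fix $x_0$ in $X$ and set $C_0=\{f\in C_k(X): f(x_0)=0\}$. Then $C_k(X)$ is homeomorphic to $C_0\times\R$, which contains a copy of $C_0\times(\omega+1)$. So (1) follows from (F2) and (F1).

For (2), as the zero function is a $G_\delta$ point, there are $K_n$ and $\epsilon_n$ such that $\bigcap_n B(0,K_n,\epsilon_n)=\{0\}$. No non-zero function vanishes on $\bigcup_n K_n$, so this set is dense.

For (3), a ccc paracompact space is Lindel\"of, and a $\sigma$-discrete network in a Lindel\"of space is countable.
\end{proof}

Call a family $\Net$ of closed subsets of $X$ a \emph{bounding family} if for every $K$ in $\K(X)$ and every $g$ in $C(X)$ there is an $N$ in $\Net$ such that $K\subseteq N$ and $g$ is bounded on $N$. The two arguments below adapt constructions of networks from \cite{COT} and \cite{Michael}, respectively.

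\begin{lemma}\label{bounding}
A space $X$ has a countable bounding family if either (1) $\K(M)\tq\K(X)$ for some separable metrizable $M$, or (2) $C_k(X)$ has a countable network.
\end{lemma}
\begin{proof}
For (1) fix an order preserving $\psi:\K(M)\to\K(X)$ with cofinal image, a compatible metric on $M$, and a countable base $\mathcal{B}$ of $M$ closed under finite unions. For $B$ in $\mathcal{B}$ let $N_B$ be the closure of $\bigcup\{\psi(L): L\in\K(M),\ L\subseteq B\}$.

Take any $K$ and $g$. Pick a non-empty $L$ with $K\subseteq\psi(L)$, and then $B_n$ in $\mathcal{B}$ containing $L$ and contained in the $2^{-n}$-neighborhood of $L$. Every $N_{B_n}$ contains $K$. Suppose $g$ is unbounded on all of them. Then there are compact $L_n\subseteq B_n$ and points $x_n$ in $\psi(L_n)$ with $|g(x_n)|>n$. But $L'=L\cup\bigcup_n L_n$ is compact, and the compact set $\psi(L')$ contains every $x_n$, which is impossible.

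For (2), to each member $A$ of the network associate the closed set
\[
N_A=\{x\in X: |f(x)|\le 1 \text{ for all } f\in A\}.
\]
Given $K$ and $g$, pick $c>0$ such that $cg$ is in $B(0,K,1)$, and then $A$ such that $cg\in A\subseteq B(0,K,1)$. Then $K\subseteq N_A$, and $|g|\le 1/c$ on $N_A$.
\end{proof}

Our Tukey bounds will come from trees of families of compact sets. For $s$ in $\omega^{<\omega}$ and $k$ in $\omega$, write $s^\frown k$ for $s$ followed by $k$.

\begin{lemma}\label{tree}
Let $X$ be a $\mu$-space. Suppose $\T_s\subseteq\K(X)$, for $s$ in $\omega^{<\omega}$, are such that $\T_\emptyset=\K(X)$ and $\T_s=\bigcup_k\T_{s^\frown k}$. Set $Z_s=\bigcup\T_s$. If for every $\sigma$ in $\omom$ and $g$ in $C(X)$ there is an $n$ such that $g$ is bounded on $Z_{\sigma\res n}$, then $\omom\tq\K(X)$.
\end{lemma}
\begin{proof}
Let $\Psi(\sigma)$ be the closure of $\bigcup_{\tau\le\sigma}\bigcap_n Z_{\tau\res n}$. Clearly $\Psi$ is order preserving. If $K$ is compact then there is a $\sigma$ such that $K$ is in $\T_{\sigma\res n}$ for all $n$, and so $K\subseteq\Psi(\sigma)$.

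It remains to see that $\Psi(\sigma)$ is compact. Take any $g$ in $C(X)$. Every $\tau\le\sigma$ has an initial segment $s$ such that $g$ is bounded on $Z_s$. As $\{\tau:\tau\le\sigma\}$ is compact in the product topology, finitely many such $s$ suffice. Hence $\Psi(\sigma)$ is functionally bounded and closed, and so compact.
\end{proof}

Next we give a version of Christensen's theorem for submetrizable spaces. Passing from a Tukey quotient to the closure of its graph is a standard device. It is used in \cite{GM} to produce compact-covering maps between separable metrizable spaces.

\begin{prop}\label{image}
Let $X$ be submetrizable. Then $\omom\tq\K(X)$ if and only if $X$ is a compact-covering image of a Polish space.
\end{prop}
\begin{proof}
If $X$ is a compact-covering image of a Polish space $P$ then $\omom\tq\K(P)\tq\K(X)$ by (F4).

Conversely, fix an order preserving $\Psi:\omom\to\K(X)$ with cofinal image, and a continuous bijection $\pi$ of $X$ onto a metrizable space $M$. First we check that $M$ is separable. If not, it contains an uncountable closed discrete set $D$. For $d$ in $D$ pick $\sigma_d$ with $d\in\pi(\Psi(\sigma_d))$. There are distinct $d_n$ in $D$ such that $(\sigma_{d_n})_n$ converges, and so has an upper bound $\tau$. Then the compact set $\pi(\Psi(\tau))$ contains every $d_n$, a contradiction.

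So we may assume $M$ is a subspace of the Hilbert cube $I^\omega$, with metric $\rho$. Let
\[
\Gamma=\{(\sigma,\pi(x)):\sigma\in\omom,\ x\in\Psi(\sigma)\},
\]
and let $P$ be the closure of $\Gamma$ in $\omom\times I^\omega$. Then $P$ is Polish. We show:
\begin{itemize}
\item[($\ast$)] if $(\sigma_n,z_n)_n$ is a sequence in $P$ and $\{\sigma_n:n\in\omega\}$ has an upper bound, then there is a $\tau$ such that every $z_n$ is in $\pi(\Psi(\tau))$.
\end{itemize}
For all $n$ and $k$ pick $(\sigma_{n,k},z_{n,k})$ in $\Gamma$ such that $\sigma_{n,k}$ agrees with $\sigma_n$ below $n+k$ and $\rho(z_{n,k},z_n)<2^{-k}$. For each $i$ we have $\sigma_{n,k}(i)=\sigma_n(i)$ for all but finitely many pairs $(n,k)$. So the $\sigma_{n,k}$ have an upper bound $\tau$. The compact set $\pi(\Psi(\tau))$ contains every $z_{n,k}$, and hence every $z_n$.

Applying ($\ast$) to constant sequences, we can define $q:P\to X$ by $q(\sigma,z)=\pi^{-1}(z)$. Now apply ($\ast$) to a convergent sequence in $P$ together with its limit. As $\pi^{-1}$ is continuous on $\pi(\Psi(\tau))$, we see that $q$ is sequentially continuous, and so continuous. Finally $q$ maps the compact set $\{\sigma\}\times\pi(\Psi(\sigma))$ onto $\Psi(\sigma)$, so $q$ is compact-covering.
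\end{proof}

\section{From Monotone Normality to Tukey Bounds}\label{Bounds}

\subsection{Guards}

Call a map $\phi:\K(X)\to\K(X)$ a \emph{guard} for $X$ if the set $\{x_n:n\in\omega\}$ is functionally bounded whenever there are compact sets $K_n$ such that
\[
x_n\in K_n\setminus\cl{\bigcup\nolimits_{m>n}\phi(K_m)}\qquad\text{for all } n.
\]
Note that this condition on the pairs $(x_n,K_n)$ passes to subsequences.

For zero-dimensional separable metrizable $X$, Gartside and Reznichenko \cite{GR} expressed stratifiability of $C_k(X)$ by two assignments of compact sets, one to the clopen subsets and one to the compact subsets of $X$. Their criterion was the basis of Nyikos's work \cite{Nyikos}. The sets $F$ and $\phi(K)$ in the next proof are the corresponding assignments for a general space.

\begin{lemma}\label{guard}
If $C_k(X)$ is monotonically normal then $X$ has a guard.
\end{lemma}
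\begin{proof}
Let $H$ witness monotone normality. For each $K$ in $\K(X)$ pick a compact set $\phi(K)$ such that every function vanishing on $\phi(K)$ is in $H(0,B(0,K,1))$.

Suppose, for a contradiction, that $x_n$ and $K_n$ are as in the definition of a guard, but some $g$ in $C(X)$ is unbounded on the $x_n$. Passing to a subsequence, we may assume $|g(x_n)|>n$. Set
\[
W_n=\{x:|g(x)|>n\}\setminus\cl{\bigcup\nolimits_{m>n}\phi(K_m)}.
\]
Then $W_n$ is an open neighborhood of $x_n$, and $(W_n)_n$ is locally finite. Pick continuous $f_n:X\to[0,1]$ such that $f_n(x_n)=1$ and $f_n$ vanishes off $W_n$. Then $f=\sum_n f_n$ is continuous, and $f(x_n)\ge1$ for all $n$.

Let $V=C(X)\setminus\{0\}$. Pick a compact set $F$ such that every function agreeing with $f$ on $F$ is in $H(f,V)$. Pick $m$ such that $|g|\le m$ on $F$. Then $F$ misses $W_n$ when $n\ge m$, while $\phi(K_m)$ misses $W_n$ when $n<m$. So $f$ vanishes on $F\cap\phi(K_m)$. Hence the function equal to $f$ on $F$, and to $0$ on $\phi(K_m)$, is well defined and continuous on the compact set $F\cup\phi(K_m)$. Extend it to an $h$ in $C(X)$.

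Now $h$ is in both $H(f,V)$ and $H(0,B(0,K_m,1))$. But $0$ is not in $V$, and $f$ is not in $B(0,K_m,1)$ because $f(x_m)\ge1$. This contradicts the choice of $H$.
\end{proof}

\subsection{The Upper Bound}

We now build a tree as in Lemma~\ref{tree}, sorting the compact sets $K$ according to which members of a bounding family contain $\phi(K)$. Along each branch these members have some intersection $L$. The guard controls the part of the space outside $L$. To control the part inside $L$, we only admit members that fail to contain certain functionally unbounded sets, of which there are countably many.

\begin{theorem}\label{upper}
Let $X$ be a $\mu$-space with a guard and a countable bounding family. Then $\omom\tq\K(X)$.
\end{theorem}
\begin{proof}
Let $\phi$ be a guard and let $\Net=\{N_k:k\in\omega\}$ be a bounding family. We may assume that $\Net$ contains $X$ and is closed under finite unions and finite intersections.

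Define $\T_s\subseteq\K(X)$ and $Z_s=\bigcup\T_s$ by recursion on the length of $s$, starting with $\T_\emptyset=\K(X)$. Suppose $s$ has length $n$. Let $\mathcal{E}_s$ be the finite family of those sets
\[
Z_{s\res j}\setminus N_i,\qquad\text{where } i,j\le n,
\]
which are \emph{not} functionally bounded. Say that $k$ is \emph{admissible at $s$} if no member of $\mathcal{E}_s$ is a subset of $N_k$. Set
\[
\T_{s^\frown k}=\begin{cases}\{K\in\T_s:\phi(K)\subseteq N_k\}&\text{if $k$ is admissible at $s$,}\\ \emptyset&\text{otherwise.}\end{cases}
\]

We check that $\T_s=\bigcup_k\T_{s^\frown k}$. Take any $K$ in $\T_s$. For each $E$ in $\mathcal{E}_s$ pick a continuous function unbounded on $E$, and then a member of $\Net$ which contains $\phi(K)$ and on which that function is bounded. This member does not contain $E$. The intersection of these finitely many members (or $X$, if $\mathcal{E}_s$ is empty) is some $N_k$. Then $k$ is admissible at $s$, and $K$ is in $\T_{s^\frown k}$.

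Fix $\sigma$ in $\omom$, and write $Z_n$ for $Z_{\sigma\res n}$. The $Z_n$ are decreasing. By Lemma~\ref{tree} it suffices to show that every $g$ in $C(X)$ is bounded on some $Z_n$. This is clear if some $Z_n$ is empty. So we may assume that $\sigma(n)$ is admissible at $\sigma\res n$ for every $n$. Set $L=\bigcap_n N_{\sigma(n)}$.

\smallskip
{\sl Claim 1: every $h$ in $C(X)$ is bounded on some $Z_n\setminus L$.}

Suppose $h$ is a counterexample. Starting with $n_0=0$, choose the following by recursion on $l$:
\begin{itemize}
\item a point $x_l$ in $Z_{n_l}\setminus L$ with $|h(x_l)|>l$;
\item a set $K_l$ in $\T_{\sigma\res n_l}$ containing $x_l$;
\item an $m_l$ such that $x_l\notin N_{\sigma(m_l)}$;
\item an $n_{l+1}>\max(n_l,m_l)$.
\end{itemize}
If $l'>l$ then $K_{l'}$ is in $\T_{\sigma\res(m_l+1)}$, and so $\phi(K_{l'})\subseteq N_{\sigma(m_l)}$. As this last set is closed, $x_l$ is not in the closure of $\bigcup_{l'>l}\phi(K_{l'})$. Since $\phi$ is a guard, $\{x_l:l\in\omega\}$ is functionally bounded, contradicting $|h(x_l)|>l$.

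\smallskip
Now fix $g$ in $C(X)$.

\smallskip
{\sl Claim 2: there are $i$ and $j$ such that $g$ is bounded on $N_i$ and $Z_j\setminus L\subseteq N_i$.}

List the members of $\Net$ on which $g$ is bounded, with repetitions if necessary, and let $R_j$ be the union of the first $j+1$ of them. Then $R_j$ is in $\Net$ and $g$ is bounded on $R_j$. If the claim fails then for every $j$ we can pick $y_j$ in $(Z_j\setminus L)\setminus R_j$. By Claim~1 the set $\{y_j:j\in\omega\}$ is functionally bounded. As $X$ is a $\mu$-space, its closure is compact. So it lies in a member of $\Net$ on which $g$ is bounded, and hence in some $R_j$. This contradicts $y_j\notin R_j$.

\smallskip
Take $i$ and $j$ from Claim~2, and let $n=\max(i,j)$. Then
\[
Z_j\setminus N_i\subseteq L\subseteq N_{\sigma(n)}.
\]
Since $\sigma(n)$ is admissible at $\sigma\res n$, the set $Z_j\setminus N_i$ is not in $\mathcal{E}_{\sigma\res n}$, and so it is functionally bounded. Thus $g$ is bounded on both $Z_j\setminus N_i$ and $N_i$, and hence on $Z_j$, as required.
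\end{proof}

Combining the theorem with Lemma~\ref{bounding}(1) and Lemma~\ref{guard} gives the following.

\begin{cor}\label{collapse}
Let $X$ be a $\mu$-space such that $\K(M)\tq\K(X)$ for some separable metrizable $M$. If $C_k(X)$ is monotonically normal then $\omom\tq\K(X)$.
\end{cor}

Recall that the \emph{paracompact $p$-spaces} are the perfect preimages of metrizable spaces.

\begin{cor}\label{pspace}
If $X$ is a paracompact $p$-space and $C_k(X)$ is monotonically normal, then $X$ is Lindel\"of and \v{C}ech-complete.
\end{cor}
\begin{proof}
Let $p$ be a perfect map of $X$ onto a metrizable space $M$. By Lemma~\ref{mn}(2), $M$ is separable. So $X$ is Lindel\"of, and hence a $\mu$-space. Taking images and preimages under $p$ shows that $\K(X)\te\K(M)$. By Corollary~\ref{collapse} we have $\omom\tq\K(M)$, so $M$ is Polish by (F4). A perfect preimage of a Polish space is \v{C}ech-complete.
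\end{proof}

For metrizable $X$ the conclusion says that $X$ is Polish. So Corollary~\ref{pspace} contains the theorem of Reznichenko \cite{Rez}.

\section{Stratifiable $C_k(X)$'s}\label{Strat}

\subsection{The Characterization}

\begin{theorem}\label{main}
For every space $X$ the following are equivalent:

(1) $C_k(X)$ is monotonically normal and ccc,

(2) $X$ is submetrizable and $C_k(X)$ is monotonically normal,

(3) $X$ is submetrizable and $\omom\tq\K(X)$,

(4) $X$ is a compact-covering image of a Polish space, and

(5) $C_k(X)$ is stratifiable and separable.
\end{theorem}
\begin{proof}
Note first that if $C_k(X)$ is separable then any countable dense set of functions separates the points of $X$. So $X$ has a continuous injection into $\R^\omega$, and hence is a submetrizable $\mu$-space. In particular (5) implies (2).

Assume (2). By Lemma~\ref{mn}(2), every metrizable continuous image of $X$ is separable. So countably many continuous functions separate the points of $X$. By the Stone--Weierstrass theorem, the algebra over $\Q$ generated by these functions and the constant $1$ is dense in $C_k(X)$. Thus $C_k(X)$ is separable, and (1) holds.

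Assume (1). By Lemma~\ref{mn}(3), $C_k(X)$ has a countable network, and so is separable. Hence $X$ is a submetrizable $\mu$-space. It has a countable bounding family by Lemma~\ref{bounding}(2), and a guard by Lemma~\ref{guard}. Now (3) follows from Theorem~\ref{upper}.

That (3) implies (4) is part of Proposition~\ref{image}.

Finally assume (4), and let $q:P\to X$ be compact-covering, where $P$ is Polish. Then $f\mapsto f\circ q$ embeds $C_k(X)$ in $C_k(P)$. Stratifiability and the existence of a countable network are hereditary, so (5) follows from (F3).
\end{proof}

\subsection{Some Consequences}

The function space of the irrationals turns out to be universal.

\begin{cor}
A space $C_k(X)$ is separable and stratifiable if and only if it is homeomorphic to a subspace of $C_k(\omom)$. In that case it embeds in $C_k(\omom)$ as a topological algebra.
\end{cor}
\begin{proof}
One direction is (F3). For the other, every Polish space is the image of $\omom$ under a continuous open map, and a continuous open map of a complete metric space onto a Hausdorff space is compact-covering (see \cite[7.14]{Kechris} and \cite[5.5.11]{Eng}). So by Theorem~\ref{main} there is a compact-covering map $q:\omom\to X$, and $f\mapsto f\circ q$ is the desired embedding.
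\end{proof}

\begin{cor}
The class of spaces $X$ such that $C_k(X)$ is separable and stratifiable is closed under taking closed subspaces, $G_\delta$ subspaces, countable products, and the hyperspace $\K(X)$ with the Vietoris topology.
\end{cor}
\begin{proof}
We verify condition (4) of Theorem~\ref{main}. Let $q:P\to X$ be compact-covering, where $P$ is Polish. If $A$ is closed or $G_\delta$ in $X$ then $q^{-1}(A)$ is Polish, and $q$ restricts to a compact-covering map of it onto $A$. A product of compact-covering maps is compact-covering, which deals with countable products.

For the hyperspace, $\K(P)$ is Polish and $L\mapsto q(L)$ is continuous. If $\mathcal{C}$ is a compact subset of $\K(X)$ then $\bigcup\mathcal{C}$ is compact, and so is contained in $q(L)$ for some compact $L$. Each $K$ in $\mathcal{C}$ is the image of $L\cap q^{-1}(K)$. Hence the image of the compact set $\K(L)$ contains $\mathcal{C}$.
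\end{proof}

For a Banach space $E$, write $E_w$ for $E$ with its weak topology.

\begin{cor}
Let $E$ be a Banach space with separable dual. Then $C_k(E_w)$ is stratifiable if and only if the closed unit ball of $E$ is Polish in the weak topology.
\end{cor}
\begin{proof}
The space $E_w$ is submetrizable, and its closed unit ball $B$ is closed, separable and metrizable. If $C_k(E_w)$ is stratifiable then $\omom\tq\K(E_w)\tq\K(B)$, and so $B$ is Polish by (F4). Conversely, weakly compact sets are norm bounded, so the natural map from $\bigoplus_{n\ge1} nB$ onto $E_w$ is compact-covering.
\end{proof}

Among countable spaces the dividing line is already as complicated as it is among all subsets of the Cantor set.

\begin{exam}
For every non-empty $M\subseteq2^\omega$ there is a countable Fr\'echet space $X_M$, with exactly one non-isolated point, such that $C_k(X_M)$ is stratifiable if and only if $M$ is Polish.
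\end{exam}
\begin{proof}
Give $2^{\le\omega}=2^{<\omega}\cup2^\omega$ its usual compact metrizable topology, in which the finite sequences are isolated. For $A\subseteq2^{<\omega}$ let $\acc(A)=\cl{A}\cap2^\omega$. Let $X_M=2^{<\omega}\cup\{\infty\}$, where the points of $2^{<\omega}$ are isolated, and the neighborhoods of $\infty$ are the complements of the sets $A$ such that $\acc(A)\cap M=\emptyset$.

If $y$ is in $\acc(A)$ then $A$ contains an infinite set $A'$ with $\acc(A')=\{y\}$. This $A'$ converges to $\infty$ when $y$ is in $M$, and is closed and discrete otherwise. It follows that $X_M$ is Fr\'echet, and that $A\cup\{\infty\}$ is compact if and only if $\acc(A)\subseteq M$.

The map $K\mapsto\acc(K\setminus\{\infty\})$ from $\K(X_M)$ to $\K(M)$ is order preserving. It is onto, since a compact $L\subseteq M$ equals $\acc(A)$, where $A$ is the set of initial segments of members of $L$. Countable spaces are submetrizable. So if $C_k(X_M)$ is stratifiable then $\omom\tq\K(X_M)\tq\K(M)$, and $M$ is Polish.

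Conversely, if $M$ is Polish then so is the subspace $2^{<\omega}\cup M$ of $2^{\le\omega}$. The map from it onto $X_M$ which sends $M$ to $\infty$, and fixes all other points, is continuous and compact-covering. Apply Theorem~\ref{main}.
\end{proof}

\subsection{Without the Countable Chain Condition}\label{beyond}

We now show that, for general $X$, neither of the statements `$C_k(X)$ is stratifiable' and `$\omom\tq\K(X)$' implies the other. The first example also shows that the converses of Corollaries~\ref{collapse} and~\ref{pspace} are false.

\begin{exam}
There is a first countable, Lindel\"of, \v{C}ech-complete space $X$ such that $\K(X)\te\omom$ but $C_k(X)$ is not monotonically normal.
\end{exam}
\begin{proof}
Let $X=\omom\times\{0,1\}$ be the Alexandroff duplicate of $\omom$, with isolated points $x'=(x,1)$. It is first countable, and the projection $p:X\to\omom$ is perfect. So $X$ is Lindel\"of and \v{C}ech-complete, and $\K(X)\te\K(\omom)\te\omom$. By Lemma~\ref{guard} it suffices to show that no $\phi:\K(X)\to\K(X)$ is a guard.

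For $x$ in $\omom$ let $C(x)$ be the compact set $p(\phi(\{x'\}))$. Call a subset of $\omom$ \emph{large} if it is not contained in a $\sigma$-compact set. For large $A$ set
\[
D(A)=\{y\in\omom: \{x\in A:y\notin C(x)\}\text{ is not large}\}.
\]
Let $D_0$ be a countable dense subset of $D(A)$. A countable union of sets that are not large is not large, so some $x$ in $A$ satisfies $D_0\subseteq C(x)$. Hence $D(A)\subseteq C(x)$, and $D(A)$ is not large.

Start with the large sets $A_m^0=\{x:x(0)=m\}$. Given large sets $A_m^n$ for all $m\ge n$, pick
\[
x_n\in A_n^n\setminus\bigcup\nolimits_{m>n}D(A_m^n).
\]
For $m>n$ the set $A_m^{n+1}=\{x\in A_m^n:x_n\notin C(x)\}$ is then large, and the recursion continues.

By construction $x_n'$ is not in $\phi(\{x_m'\})$ for any $m>n$. Being isolated, it is not in the closure of the union of these sets. But the continuous function $(x,i)\mapsto x(0)$ takes the value $n$ at $x_n'$. So $\phi$ is not a guard.
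\end{proof}

The second example shows that the countable bounding family is needed in Theorem~\ref{upper}. Its function space resembles a direct sum with the box topology, and such sums of stratifiable spaces are known to be stratifiable \cite{BorgesSums}. We give a direct proof.

\begin{exam}
There is a $\sigma$-compact Fr\'echet space $X$, with exactly one non-isolated point, such that $C_k(X)$ is stratifiable but $\omom\not\tq\K(X)$.
\end{exam}
\begin{proof}
Let $X=(\mathfrak{c}\times\omega)\cup\{\infty\}$, where all points other than $\infty$ are isolated, and basic neighborhoods of $\infty$ are obtained by removing finitely many columns $\{\alpha\}\times\omega$. A set with $\infty$ in its closure either contains $\infty$ or meets infinitely many columns, so $X$ is Fr\'echet.

For $s$ in $\omega^{\mathfrak{c}}$ the set $K_s=\{\infty\}\cup\{(\alpha,n):n\le s(\alpha)\}$ is compact, and every compact set lies in some $K_s$. Taking $s$ constant shows that $X$ is $\sigma$-compact. By diagonalization no $\mathfrak{c}$ many of the $K_s$ are cofinal, so $\omom\not\tq\K(X)$.

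As $C_k(X)$ is homeomorphic to $C_0\times\R$, where $C_0=\{f:f(\infty)=0\}$, it suffices to show that $C_0$ is stratifiable. All neighborhoods below are taken in $C_0$. We define open neighborhoods $G_k(h)$ of each $h$, for $k\ge1$, such that:
\begin{itemize}
\item[($\dagger$)] whenever $f$ is in an open set $U$, there are $k$ and a neighborhood $V$ of $f$ such that $G_k(h)\cap V\ne\emptyset$ implies $h\in U$.
\end{itemize}
Given this, the sets $U_k=C_0\setminus\cl{\bigcup_{h\notin U}G_k(h)}$ witness stratifiability.

Let $n_j(h,\alpha)$ be the least $n$ such that $|h(\alpha,n)|\ge1/j$, or $0$ if there is no such $n$. Define $t$ in $\omega^{\mathfrak{c}}$ by
\[
t(\alpha)=\max\{k,\ n_1(h,\alpha),\ldots,n_k(h,\alpha)\},
\]
and set $G_k(h)=B(h,K_t,1/k)$.

To verify ($\dagger$) we may assume $U=B(f,K_s,2/j)$ for some $s$ and some $j\ge1$. Pick a finite $E\subseteq\mathfrak{c}$ such that $|f|<1/(4j)$ off $E\times\omega$. Pick $k\ge4j$ such that $k\ge s(\alpha)$ for all $\alpha$ in $E$, and let $V=B(f,K_s,1/(4j))$. Suppose $u$ is in $G_k(h)\cap V$, and take any $(\alpha,n)$ in $K_s$.

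If $\alpha$ is in $E$ then $n\le k$. Comparing both $h$ and $f$ with $u$ gives
\[
|h(\alpha,n)-f(\alpha,n)|<\frac1k+\frac1{4j}<\frac2j.
\]
Now suppose $\alpha$ is not in $E$. If $|h(\alpha,n)|\ge1/j$ then $n'=n_j(h,\alpha)$ satisfies both $n'\le n\le s(\alpha)$ and $n'\le t(\alpha)$. So
\[
\frac1j\le|h(\alpha,n')|<\frac1k+\frac1{4j}+\frac1{4j}\le\frac3{4j},
\]
which is absurd. Hence $|h(\alpha,n)|<1/j$, and again $|h(\alpha,n)-f(\alpha,n)|<2/j$. Thus $h$ is in $U$.
\end{proof}

\end{document}
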